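\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\rf}{\mathfrak r}
\newcommand{\nil}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\af}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\KKS}{\omega_{\mathrm{KKS}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
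\numberwithin{equation}{section}
\title{On transitive groups of locally conformally symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondegenerate $2$-form $\om$ is locally conformally symplectic (LCS) if $d\om=\eta\wedge\om$ for a closed $1$-form $\eta$. Boucetta showed that if $\eta\neq0$ and a Lie group preserving $\om$ is transitive on a compact manifold, then the manifold is the product of a homogeneous contact manifold $S/H_d$ and a circle.

For nonexact $\eta$, we obtain this conclusion, up to a conformal change, when the group preserves only the conformal class of $\om$. We determine all such transitive actions. Exactly two new families appear, both built from minimal nilpotent orbits of noncompact simple Lie groups. We also weaken compactness to finite volume in the original theorem, and we decide when two of its models are isomorphic.

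Finally, we prove a fibration theorem which assumes neither a Lie group nor compactness. In the compact case with $\eta\neq0$, it says that the diffeomorphisms preserving $\om$ act transitively if and only if the manifold is a prequantum circle bundle over a cosymplectic manifold.
\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold of dimension $2n\geq4$. An \emph{LCS structure} $(\eta,\om)$ on $M$ consists of a nondegenerate $2$-form $\om$ and a closed $1$-form $\eta$, the \emph{Lee form}, with
\[
d\om=\eta\wedge\om .
\]
For every function $f$, the pair $(\eta+df,e^f\om)$ is again an LCS structure. A diffeomorphism $g$ is \emph{conformal} if $g^*\om=e^f\om$ for some $f$, and it is an \emph{automorphism} if $g^*\om=\om$. We call $M$ \emph{homogeneous} (resp.\ \emph{conformally homogeneous}) if a connected Lie group acts transitively by automorphisms (resp.\ conformal diffeomorphisms). A conformal action is \emph{essential} if it preserves none of the forms $e^f\om$. The basic example is the action of $Sp(2n,\R)$ on the Hopf manifold $(\R^{2n}\setminus0)/(x\sim2x)$.

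Compact homogeneous symplectic manifolds were analysed by Zwart and Boothby \cite{ZB} and classified by Guan \cite{Guan}. Vaisman \cite{Vaisman} proved an LCS analogue of the Boothby--Wang fibration theorem \cite{BW} under a regularity assumption, and applied it to certain homogeneous spaces. Descriptions by contact mapping tori, which assume an infinitesimal automorphism transverse to $\ker\eta$, are given in \cite{BM,CSY}. Constructions of homogeneous contact and LCS manifolds from coadjoint orbits appear in \cite{Lich,Alek,ACHK}.

The closest work is Boucetta's classification \cite{Bou}, which we use and now recall. Let $S\neq\{e\}$ be compact, simply connected and semisimple. Let $\beta\in\s^*$ be nonzero on each simple ideal, with stabilizer $H$ and orbit $\OO_\beta$. Suppose that $\beta|_{\mathfrak h}$ is the differential of a character $H\to\R/\ell\Z$ with connected kernel, and let $H_d$ be the preimage of the subgroup of order $d$. Then $\beta$ induces a contact form $\alpha_\beta$ on $S/H_d$. For $a>0$, the \emph{standard model} is
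\[
M(S,\beta,d,a)=(S/H_d)\times\R/a\Z,\qquad
\eta=dt,\qquad \om=d\alpha_\beta+\alpha_\beta\wedge dt .
\]
The following is proved in \cite[Theorems 1.1--1.5 and Proposition 5.1]{Bou}.
\begin{itemize}
\item A compact homogeneous LCS manifold with $\eta\ne0$ is isomorphic to a standard model. Its presentations $G/K$, with $G$ simply connected and almost effective, form three explicit families (A1), (A2), (B). In all three the Levi factor is compact.
\item The form $\alpha_\beta$ is a connection on the principal $\R/\frac\ell d\Z$-bundle $S/H_d\to\OO_\beta$. Its curvature is $-\KKS$, where the Kirillov--Kostant--Souriau form $\KKS$ has period group $\ell\Z$.
\item A standard model has fundamental group $\Z\oplus\Z/d\Z$ and carries no symplectic form.
\end{itemize}

Our first aim is to extend this classification to conformal actions. The argument of \cite{Bou} uses that isotropy-invariant tensors have bounded orbits, which fails for the tensor defining an essential action. We work in projective space instead, and compare the growth of the components of this tensor.

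We first describe the new models. Let $\lf$ be a noncompact simple real Lie algebra other than $\mathfrak{sl}(2,\R)$, with Killing form $\langle\,,\rangle$. Let $L=UAN_+$ be an Iwasawa decomposition of its simply connected group, and let $\mu$ be the highest restricted root. Choose $0\neq E\in\lf_\mu$ and put
\begin{equation}\label{gamma}
\gamma=\langle E,\cdot\rangle,\qquad
\OO=L\cdot\gamma\subset\lf^*,\qquad \Pi=\pi_1(\OO).
\end{equation}
The orbit $\OO$ is a minimal nilpotent orbit, and it is a cone. The group $\Pi\times\R$ acts on its universal cover $\widetilde\OO$, the second factor by the lift $\delta_t$ of the flow $\xi\mapsto e^t\xi$. Let $\sigma$ be the lift of $-\KKS$ to $\widetilde\OO$, and let $\rho$ be the lift of a $U$-invariant Euclidean norm.

\begin{theorem}[Models (C1) and (C2): minimal nilpotent orbits]\label{T1}
The group $\Pi$ is finite cyclic. For each discrete cocompact subgroup $\Gamma\subset\Pi\times\R$, the forms
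\[
\eta=-d\log\rho,\qquad \om=\rho^{-1}\sigma
\]
define an LCS structure with nonexact Lee form on the compact manifold $M_\Gamma=\widetilde\OO/\Gamma$. The groups
\[
\textup{(C1)}\quad G=L,\qquad\qquad \textup{(C2)}\quad G=L\times\R
\]
act on $M_\Gamma$ conformally, transitively, almost effectively and essentially. As an LCS manifold, $M_\Gamma$ is isomorphic to a standard model.
\end{theorem}

The geometry behind the last assertion is due to Kostant \cite{Kostant}, who identified $\OO$ with the symplectization of a circle bundle over a flag manifold of $U$. Our main result is that there are no other essential actions, for any Lie group.

\begin{theorem}[Classification of compact conformally homogeneous LCS manifolds]\label{T2}
Let a connected, simply connected Lie group $G$ act transitively, almost effectively and conformally on a compact LCS manifold $(M,\eta,\om)$. Exactly one of the following holds.
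\begin{enumerate}
\item The form $\eta$ is exact, and $G$ preserves a symplectic form $e^f\om$.
\item The form $\eta$ is not exact, and $G$ preserves a form $e^f\om$. With this form, $M$ is one of the Models \textup{(A1), (A2), (B)} of \cite{Bou}.
\item The action is essential. Up to an isomorphism of groups and an equivariant conformal diffeomorphism, it is one of the Models \textup{(C1), (C2)}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Reduction to the standard models]\label{T3}
\leavevmode
\begin{enumerate}
\item A compact conformally homogeneous LCS manifold with nonexact Lee form is conformally diffeomorphic to a standard model. In particular, it carries no symplectic form.
\item A homogeneous LCS manifold with $\int_M\om^n<\infty$ is compact. If $\eta\neq0$, it is therefore isomorphic to a standard model.
\end{enumerate}
\end{theorem}

For the symplectic case of (2), compare \cite{Guan}.

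Next we remove the repetitions from the list of standard models. Choose a maximal torus of $S$ and a chamber for which $\beta$ is dominant. Regard the simple coroots as a basis of the kernel of the exponential map of the torus, and let $b_i\geq0$ be the values of $\beta$ on them. These numbers are weights on the Dynkin diagram. By \cite[Proposition 6.1]{Bou}, the conditions on $\beta$ say that the $b_i$ generate $\ell\Z$ and that every component has a \emph{marked} node, that is, one with $b_i>0$. We number nodes as in \cite{Bourbaki}. Call the weighted diagram \emph{reduced} if no component has as its only marked node the first node of $C_r$ ($r\ge2$), the last node of $B_r$ ($r\ge2$), or the short node of $G_2$.

\begin{theorem}[Uniqueness of the parameters]\label{T4}
Every standard model is isomorphic to one with a reduced diagram. Two standard models with reduced diagrams are isomorphic if and only if they have the same $d$, the same $a$, and isomorphic weighted diagrams.
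\end{theorem}

The isomorphisms here are arbitrary diffeomorphisms preserving the LCS forms. No equivariance is assumed.

It remains to ask what happens without a Lie group. For conformal maps this imposes no condition, since compactly supported Hamiltonian flows in Darboux charts already generate a transitive group. For the full automorphism group $\Aut(M,\om)$, it leads to two kinds of principal bundles $p:M\to Q$, each equipped with
\[
\om=d\lambda+\lambda\wedge\eta .
\]
Recall that $(Q^{2n-1},\xi,\sigma)$ is \emph{cosymplectic} if the $1$-form $\xi$ and the $2$-form $\sigma$ are closed and $\xi\wedge\sigma^{n-1}$ is a volume form. Its Reeb field $W$ is defined by $\xi(W)=1$ and $\iota_W\sigma=0$.
\begin{itemize}
\item[(D1)] The structure group is $\R$ or $\R/\ell\Z$, and the base $(Q,\xi,\sigma)$ is cosymplectic. The form $\lambda$ is a connection with curvature $\sigma$, and $\eta=p^*\xi$.
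\item[(D2)] The structure group is a torus $\R^2/\Lambda$ with $\Lambda\cap(\R\times0)=0$, and the base $(Q,\sigma)$ is symplectic. The pair $(\lambda,\eta)$ is a connection with curvature $(\sigma,0)$.
\end{itemize}

\begin{theorem}[Arbitrary transitive groups]\label{T5}
Let $(M,\eta,\om)$ be an LCS manifold, not necessarily compact.
\begin{enumerate}
\item If $\eta$ is not exact and $\Aut(M,\om)$ is transitive, then $M$ is of type \textup{(D1)} or \textup{(D2)}.
\item The group $\Aut(M,\om)$ is transitive in type \textup{(D2)}, and in type \textup{(D1)} whenever the Reeb field is complete.
\item If $M$ is compact and $\eta\neq0$, then $\Aut(M,\om)$ is transitive if and only if $M$ is a circle bundle of type \textup{(D1)}.
\end{enumerate}
\end{theorem}

Thus the regularity assumed in a Boothby--Wang theorem follows here from transitivity alone. The theorem also shows that Theorem~\ref{T3} fails without a Lie group.

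Two questions are not settled here. We decide when two standard models are \emph{conformally} diffeomorphic only in dimension four. We also do not decide transitivity in type (D1) when the Reeb field is incomplete.

\paragraph{Organization of the paper.}
Section~\ref{S2} attaches algebraic data to a conformal action. Section~\ref{S3} determines these data in the essential case, and Section~\ref{S4} integrates them. Theorems~\ref{T1}--\ref{T3} are proved in Section~\ref{S5}, Theorem~\ref{T4} in Section~\ref{S6}, and Theorem~\ref{T5} in Section~\ref{S7}. Section~\ref{S8} contains examples, including the case of dimension four.

\section{Conformal actions and preliminary lemmas}\label{S2}

Exterior multiplication by a $2$-form of rank at least four is injective on $1$-forms. Hence $\om$ determines $\eta$, and automorphisms preserve $\eta$.

Let a connected Lie group $G$ act transitively and conformally on $M$. Let $K$ be the stabilizer of a point $o$, and put $\pi(g)=go$. After dividing by the kernel of the action and passing to the universal cover, we may assume that $G$ is simply connected and \emph{almost effective}, meaning that $\kk$ contains no nonzero ideal of $\g$. We identify $\Lambda\g^*$ with the left-invariant forms and write $g\cdot\alpha$ for the coadjoint action. Thus $g\cdot\alpha$ is the pullback of $\alpha$ under right translation by $g$.

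Put $\Om=(\pi^*\om)_e$. As the action is conformal, $\pi^*\om=e^F\Om$ for a smooth function $F$ on $G$. Then $d\Om=\theta\wedge\Om$ with $\theta=\pi^*\eta-dF$. This equation determines $\theta$, so $\theta$ is left-invariant. Since $\pi^*\om$ is invariant under right translation by $K$, there is a homomorphism $\psi:K\to\R$ with $F(gk)=F(g)-\psi(k)$, and
\begin{equation}\label{data}
d\theta=0,\qquad d\Om=\theta\wedge\Om,\qquad \ker\Om=\kk,\qquad
k\cdot\Om=e^{\psi(k)}\Om\quad(k\in K).
\end{equation}
The form $\theta$ vanishes on $[\g,\g]$ and is fixed by $G$, but it need not vanish on $\kk$. A conformal change of $\om$ multiplies $\Om$ by a positive constant and does not affect $\theta$ or $\psi$. Moving the base point to $go$ replaces $\Om$ by a positive multiple of $g\cdot\Om$.

We shall use Mostow's theorem \cite[Theorem 3.1]{Rag}: a homogeneous space of a connected solvable Lie group is compact if and only if it has a finite invariant measure.

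\begin{lemma}\label{L-ess}
The action is essential if and only if $\psi\neq0$. If $M$ is compact, and either $\eta$ is exact or $G$ is solvable, then the action is not essential. When $\eta$ is exact, the invariant form can be taken symplectic.
\end{lemma}

\begin{proof}
If $\psi=0$, then $F$ descends to $M$ and $e^{-F}\om$ is invariant. Conversely, an invariant form in the conformal class has $F=0$, so $\psi=0$.

Let $M$ be compact. If $\eta=du$, then $\om_0=e^{-u}\om$ is symplectic. Each $g^*\om_0=e^f\om_0$ is closed, so $f$ is constant, and comparing total volumes gives $f=0$.

If $G$ is solvable, then $G/K$ has an invariant measure. Hence each $k\in K$ acts on $\g/\kk$ with determinant $\pm1$. By \eqref{data} this determinant is $e^{-n\psi(k)}$, so $\psi=0$.
\end{proof}

The next lemma replaces \cite[Lemma 2.2]{Bou}. It is the classical fixed point argument for triangular groups \cite{Vinberg}.

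\begin{lemma}\label{L-line}
Suppose that $G/K$ is compact. Let $V$ be a finite-dimensional real $G$-module, and let $v\ne0$ span a $K$-stable line. Let $\bb\subset\g$ be a solvable subalgebra whose elements have only real eigenvalues on $V$. Then some $w\in G\cdot v$ spans a $\bb$-stable line.
\end{lemma}

\begin{proof}
The orbit $Y=G\cdot[v]\subset\mathbb P(V)$ is compact. Choose subalgebras $0=\bb_0\subset\dots\subset\bb_m=\bb$, each an ideal of codimension one in the next. The set $Y_j$ of $\bb_j$-stable lines in $Y$ is compact and invariant under $\exp\bb_{j+1}$.

Let $[w]\in Y_j$ and $Z\in\bb_{j+1}\setminus\bb_j$. The vector $\exp(tZ)w$ is a finite sum of terms $t^ke^{ct}w_{k,c}$ with $c$ real. So its line converges as $t\to+\infty$. The limit lies in $Y_j$ and is fixed by $\exp(\R Z)$, hence lies in $Y_{j+1}$. By induction, $Y_m\ne\emptyset$.
\end{proof}

In finite volume we use the recurrence argument familiar from the Borel density theorem.

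\begin{lemma}\label{L-rec}
Suppose that $G/K$ has a finite invariant measure. Let $v$ be a $K$-fixed vector in a finite-dimensional $G$-module $V$. If $Z\in\g$ acts nilpotently on $V$, then $Z\cdot v=0$.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, the points $gK$ that are recurrent under $\exp Z$ are dense. For such a point, the polynomial $t\mapsto\exp(tZ)g\cdot v$ is bounded along a sequence tending to infinity. It is therefore constant, and $Z\cdot(g\cdot v)=0$. By continuity this holds for every $g$.
\end{proof}

\section{Infinitesimal structure of conformally homogeneous LCS manifolds}\label{S3}

We keep the notation of Section~\ref{S2}. Let $\nil$ and $\rf$ be the nilradical and the radical of $\g$. Let $\s=\s_1\oplus\dots\oplus\s_m$ be a Levi factor, decomposed into simple ideals. The following result extends \cite[Theorem 3.2 and Lemma 3.3]{Bou}, whose method comes from \cite{ZB}. The proof below does not need $\nil$ to be abelian.

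\begin{theorem}[Splitting]\label{split}
Assume that $M$ is compact, or that $G$ preserves $\om$ and $\int_M\om^n<\infty$. Then $[\s,\rf]=0$, and
\begin{equation}\label{dec}
\Om=\Om_0+\Om_1+\dots+\Om_m,\qquad
\Om_0\in\Lambda^2\rf^*,\qquad
\Om_i=d\beta_i+\beta_i\wedge\theta\quad(i\geq1),
\end{equation}
where $0\neq\beta_i\in\s_i^*$.
\end{theorem}

\begin{proof}
The elements of $\nil$ act nilpotently on $\g$, hence on $\Lambda^2\g^*$. If $M$ is compact, Lemma~\ref{L-line} gives $g$ with $\nil\cdot(g\cdot\Om)=0$. Since $\nil$ is an ideal,
\begin{equation}\label{ninv}
\nil\cdot\Om=0 .
\end{equation}
In the case of finite volume, \eqref{ninv} follows from Lemma~\ref{L-rec}.

Let $\pp$ be the last term of the derived series of $\g$. It is a perfect ideal with $\s\subset\pp\subset\ker\theta$. Put $\nil_0=\nil\cap\ker\theta$, so that $[\nil,\g]\subset\nil_0$. For $Z\in\nil_0$, Cartan's formula and \eqref{ninv} give
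\[
0=d(\iota_Z\Om)-\theta\wedge\iota_Z\Om .
\]
Evaluating on $X,Y\in\pp$ gives $\Om(Z,[X,Y])=0$. Thus $\Om(\nil_0,\pp)=0$.

For $Z\in\nil$, $X\in\pp$ and $Y\in\g$, equation \eqref{ninv} now yields
\[
\Om([Z,X],Y)=-\Om(X,[Z,Y])=0 .
\]
So the ideal $[\nil,\pp]$ lies in $\kk$, and it is zero. Since $\s$ is perfect and $[\g,\rf]\subset\nil$,
\[
[\s,\rf]\subset[\s,[\s,\rf]]\subset[\s,\nil]=0 .
\]

The restriction of $\Om$ to $\s$ is closed. By Whitehead's lemma it equals $d\beta$ for some $\beta=\sum\beta_i\in\s^*$. Evaluating $d\Om=\theta\wedge\Om$ on $X,Y\in\s$ and $W\in\rf$ gives
\[
\Om([X,Y],W)=\beta([X,Y])\,\theta(W).
\]
This proves \eqref{dec}. If $\beta_i$ were zero, the ideal $\s_i$ would lie in $\kk$.
\end{proof}

\begin{theorem}[Normal forms of essential actions]\label{normal}
Assume that $M$ is compact and the action is essential. For a suitable base point, one of the following holds, with $\lf$ and $\gamma$ as in \eqref{gamma}:
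\begin{align*}
\textup{(C1)}\quad&\g=\lf,&&\theta=0,&&\Om=d\gamma;\\
\textup{(C2)}\quad&\g=\lf\oplus\R T,&&\theta(\lf)=0,\ \theta(T)=1,&&\Om=d\gamma+\gamma\wedge\theta .
\end{align*}
\end{theorem}

\begin{proof}
\textbf{1. Only one term of \eqref{dec} is nonzero.}
Write $G=G_0\times G_1\times\dots\times G_m$, where the factors have Lie algebras $\rf,\s_1,\dots,\s_m$. The spaces
\[
V_0=\Lambda^2\rf^*,\qquad V_i=\{d\alpha+\alpha\wedge\theta:\alpha\in\s_i^*\}\cong\s_i^*
\]
are $G$-submodules whose sum is direct. The factor $G_j$ acts trivially on $V_i$ for $j\neq i$. By \eqref{data}, we have $k\cdot\Om_i=e^{\psi(k)}\Om_i$ for all $k\in K$ and all $i$.

Suppose that $\Om_i$ and $\Om_j$ are nonzero, with $i\neq j$. For any norm, the function
\[
\Phi(g)=\frac{\|g\cdot\Om_i\|}{\|g\cdot\Om_j\|}
\]
descends to $G/K$, so it is bounded. Choose $k\in K$ with $\psi(k)>0$, and let $k_i$ be its component in $G_i$. Then $\Phi(k_i^N)=e^{N\psi(k)}\Phi(e)$ is unbounded, a contradiction.

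\smallskip\noindent
\textbf{2. The Lie algebra.}
By Lemma~\ref{L-ess}, $G$ is not solvable. Hence $m=1$ and $\Om_0=0$. Put $\lf=\s_1$ and $\gamma=\beta_1$. The ideal $\rf\cap\ker\theta$ lies in $\ker\Om$, so it vanishes. Therefore $\rf=0$, or $\rf=\R T$ with $\theta(T)=1$.

As $k\cdot\gamma=e^{\psi(k)}\gamma$, the orbit of $\gamma$ is unbounded, so $\lf$ is noncompact.

\smallskip\noindent
\textbf{3. The covector.}
Apply Lemma~\ref{L-line} to $\gamma\in\lf^*$ and $\bb=\af\oplus\nil_+$. After moving the base point, we have $\gamma=\langle E,\cdot\rangle$ with $[\af,E]\subset\R E$ and $[\nil_+,E]=0$. Write $\lf=\nil_-\oplus\lf_0\oplus\nil_+$, where $\lf_0$ is the centralizer of $\af$. Simplicity and the Poincar\'e--Birkhoff--Witt theorem give $\lf=\mathcal U(\nil_-)\,\mathcal U(\lf_0)E$. So the weight of $E$ is the highest restricted weight, that is, $E\in\lf_\mu$.

Choose $X_0\in\af$ with $\mu(X_0)=1$. Then $\iota_{X_0}d\gamma=X_0\cdot\gamma=\gamma$, and hence $\gamma(X_0)=0$. In case (C2) it follows that
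\begin{equation}\label{XT}
X_0+T\in\ker\Om=\kk .
\end{equation}
In both cases, therefore, $\g=\lf+\kk$, and $d\gamma=\Om|_{\lf}$ has rank $2n\geq4$. This excludes $\mathfrak{sl}(2,\R)$.
\end{proof}

\section{Global integration of the essential models}\label{S4}

Let $\lf$ and $\gamma$ be as in \eqref{gamma}, and fix $X_0\in\af$ with $\mu(X_0)=1$. Let $L_\gamma$ be the stabilizer of $\gamma$. Then $\widetilde\OO=L/L_\gamma^0$ and $\Pi=L_\gamma/L_\gamma^0$, and $\sigma$ pulls back to $d\gamma$ on $L$. Let $P$ be the stabilizer of the ray $\R_{>0}\gamma$, and define $\nu:P\to\R$ by $p\cdot\gamma=e^{\nu(p)}\gamma$.

\begin{lemma}\label{L-P}
We have $P/L_\gamma^0=\Pi\times\R$, with second projection $\nu$. The action of this group makes $\widetilde\OO$ a principal bundle over the compact manifold $L/P$, and it preserves $\rho^{-1}\sigma$ and $d\log\rho$. The group $U\times\R$ is transitive on $\widetilde\OO$.
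\end{lemma}

\begin{proof}
We have $AN_+\subset P$ and $\nu(\exp tX_0)=t$. So $\nu$ maps the identity component of the one-dimensional group $P/L_\gamma^0$ isomorphically onto $\R$. This component and $\Pi=\ker\nu$ are complementary normal subgroups, which gives the product decomposition. Right translation by $\exp tX_0$ is $\delta_t$.

The base $L/P$ is an orbit of the compact group $\Ad(U)$. Right translation by $p\in P$ multiplies both $d\gamma$ and $\rho(g)=\|g\cdot\gamma\|$ by $e^{\nu(p)}$. Finally, $L=UAN_+$, and the connected group $AN_+$ maps into the factor $\R$. This gives the last assertion.
\end{proof}

In particular, $M_\Gamma$ is a compact manifold and the forms of Theorem~\ref{T1} descend to it. The group $L\times\R$ acts on it, because $\R$ is central in $\Pi\times\R$.

\begin{proposition}\label{integrate}
Under the assumptions of Theorem~\ref{normal}, the action is isomorphic to Model \textup{(C1)} or \textup{(C2)} on some $M_\Gamma$.
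\end{proposition}

\begin{proof}
Suppose first that $G=L$ and $\Om=d\gamma$. By \eqref{data}, $K^0=L_\gamma^0$ and $K\subset P$. So $\Gamma=K/K^0$ is a discrete subgroup of $\Pi\times\R$. It is cocompact, since $P/K$ is closed in $L/K$. Thus $M=M_\Gamma$ as an $L$-space. The two LCS forms are conformal, because both pull back to $d\gamma$ multiplied by a positive function.

Now let $G=L\times\R$. By \eqref{XT}, the $L$-orbit of $o$ is open. Since $L$ is normal, all its orbits are open, so $L$ is transitive. The $2$-form attached to the $L$-action is $\Om|_{\lf}=d\gamma$, and the first case identifies $M$ with some $M_\Gamma$. For $l\in L$, relation \eqref{XT} gives
\[
\exp(-tT)\,l\,o=l\exp(tX_0)\,o=\delta_t(lo).
\]
So $-T$ generates the flow $\delta_t$, and the action is that of Model (C2).
\end{proof}

\section{Proofs of the classification theorems}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
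If $\dim\OO=2$, then $P$ has codimension one in $L$. By Lie's classification of transitive actions on a line, this forces $\lf=\mathfrak{sl}(2,\R)$. Hence $\dim M_\Gamma\geq4$.

The equation $d\om=\eta\wedge\om$ follows from $d\sigma=0$. The form $\eta$ takes the value $-1$ on the generator of $\delta_t$. It has no zeros on the compact manifold $M_\Gamma$, so it is not exact.

The group $L$ is transitive and preserves $\sigma$, and $\delta_t$ preserves $\om$. So both actions are conformal. They are almost effective, because every nonzero ideal of $\lf\oplus\R$ contains a summand, and neither summand acts trivially. For the $L$-action, $K$ is the preimage of $\Gamma$ in $P$ and $\psi=\nu|_K$. This is nonzero because $\Gamma$ is cocompact. So $L$ acts essentially, and hence so does $L\times\R$.

By Lemma~\ref{L-P}, $U\times\R$ acts transitively by automorphisms. By \cite{Bou}, $M_\Gamma$ is isomorphic to a standard model. For $\Gamma=\Pi\times\Z$ we obtain
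\[
\Pi\times\Z\cong\pi_1(M_\Gamma)\cong\Z\oplus\Z/d\Z,
\]
so $\Pi$ is finite cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The three cases exclude one another. If $\eta$ is exact, Lemma~\ref{L-ess} gives (1). If $\eta$ is not exact and $G$ preserves $e^f\om$, then the Lee form $\eta+df$ is nonzero, and \cite{Bou} gives (2). In the remaining case, Theorem~\ref{normal} and Proposition~\ref{integrate} give (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assertion (1) follows from Theorems~\ref{T1} and~\ref{T2} and the results of \cite{Bou} recalled in the Introduction.

For (2), apply Theorem~\ref{split}. Since $\psi=0$, each $\beta_i$ is fixed by $K$. A noncompact simple Lie algebra is spanned by its nilpotent elements. So if $\s_i$ were noncompact, Lemma~\ref{L-rec} would give $\s_i\cdot\beta_i=0$, and hence $\beta_i=0$, which is false.

Thus $G=S\times G_0$ with $S$ compact and $G_0$ solvable. The subgroup $SK$ is closed, and $G/SK$ is a homogeneous space of $G_0$ with a finite invariant measure. It is compact by Mostow's theorem. The fibres of the bundle $M\to G/SK$ are $S$-orbits, so $M$ is compact.
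\end{proof}

\section{Uniqueness of the parameters}\label{S6}

Theorem~\ref{T4} reduces to the classification of compact coadjoint orbits up to symplectomorphism. Recovering a transitive compact group from topological invariants is a classical theme \cite{Oni}. We do not know a reference for the statement needed here, so we prove it.

For a set $I$ of nodes, let $X_I$ be the flag manifold of $S_\CC$ with marked nodes $I$, and let $n_I$ be its complex dimension. We use the following standard facts. See \cite{BH} for the first three and \cite{Dem} for the last.
\begin{itemize}
\item[(F1)] The manifold $X_I$ is simply connected and has torsion-free cohomology. The fundamental weights $\varpi_i$, $i\in I$, form a basis of $H^2(X_I;\Z)$. For $I=\{i:b_i>0\}$, the orbit $\OO_\beta$ is $X_I$, and $\KKS$ is the unique invariant K\"ahler form in the class $\sum b_i\varpi_i$.
\item[(F2)] For $x=\sum x_i\varpi_i$, the polynomial $\int x^{n_I}$ is a positive multiple of $\prod x(\alpha^\vee)$. The product runs over the $n_I$ positive roots whose support meets $I$. For $i\in I$ and $k\geq0$, the holomorphic Euler characteristic $\chi(X_I,k\varpi_i)$ is the dimension of the irreducible module of highest weight $k\varpi_i$.
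\item[(F3)] We have $\sum_k\dim H^{2k}(X_I;\R)\,t^k=\prod(1-t^{d_j})/\prod(1-t^{e_j})$. Here $d_j$ and $e_j$ are the degrees of the basic invariants of the Weyl groups of $S$ and of the isotropy group.
\item[(F4)] If the marked diagram is reduced, then $H^0(X_I,TX_I)=\s_\CC$ and the higher cohomology of $TX_I$ vanishes.
\end{itemize}

\begin{proposition}\label{flags}
Symplectomorphic coadjoint orbits with reduced diagrams have isomorphic weighted diagrams.
\end{proposition}

\begin{proof}
Let $f:X\to X'$ be a symplectomorphism, and let $I$ and $I'$ be the sets of marked nodes. The map $f$ preserves orientations and Chern classes.

\smallskip\noindent
\textbf{1. The marked nodes.}
The linear factors in (F2) have nonnegative coefficients, and each $x_i$ is among them. So the open positive orthant is a connected component of $\{x:\int x^{n_I}\neq0\}$, namely the one containing $[\KKS]$. Hence $f^*$ matches the two orthants. Being an integral isomorphism, it matches the two bases of fundamental weights. This gives a bijection $i\mapsto i'$ from $I$ to $I'$ which preserves the weights.

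For $J\subset I$, the number $n_J$ counts the linear factors that involve some $x_i$ with $i\in J$. By unique factorization, the bijection preserves all $n_J$. Two marked nodes lie in the same component exactly when some factor involves both variables. So the bijection also matches components.

\smallskip\noindent
\textbf{2. Reduction to simple groups.}
Write $X=\prod X_j$ and $X'=\prod X'_j$ accordingly, and let $I_j$ be the marked nodes of $X_j$. Put $u_l=\sum_{i\in I_l}\varpi_i$ and $y_j=\prod_{l\neq j}u_l^{n_{I_l}}$. The class $y_j$ is a nonzero multiple of the top class of $\prod_{l\ne j}X_l$. By the K\"unneth formula, its annihilator is the kernel of the restriction $H^*(X;\Z)\to H^*(X_j;\Z)$.

Since $f^*y'_j=y_j$, the composite $X_j\to X\to X'\to X'_j$ is an isomorphism on integral cohomology. It preserves Chern classes, fundamental weights and orientations. By Whitehead's theorem it is a homotopy equivalence. Only these properties are used below, so we may assume that $S$ and $S'$ are simple.

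\smallskip\noindent
\textbf{3. Numerical invariants.}
By (F4) and the Riemann--Roch theorem, $\dim S=\chi(X,TX)$ is a Chern number. So $\dim S=\dim S'$. In (F3), the largest $d_j$ is the Coxeter number $h$, and all $e_j$ are smaller. So $h$ is the largest order of a root of unity at which the Poincar\'e polynomial vanishes.

As $\dim S=r(h+1)$, where $r$ is the rank, $S$ and $S'$ have the same $r$ and $h$. Hence they have the same type, except possibly for the pairs $\{B_r,C_r\}$ with $r\geq3$, $\{E_6,B_6\}$ and $\{E_6,C_6\}$.

Write $n_i=n_{\{i\}}$ and $c_1(X_{\{i\}})=q_i\varpi_i$. By (F2) and Riemann--Roch, for $i\in I$,
\[
\chi(X,k\varpi_i)=\chi(X_{\{i\}},k\varpi_i)
=c\,\bigl(k^{n_i}+\tfrac12n_iq_i\,k^{n_i-1}+\cdots\bigr),\qquad c>0 .
\]
The left side is determined by $\varpi_i$ and the Chern classes. So $i$ and $i'$ have the same pair $(n_i,q_i)$.

We have $q_i=2-\sum\alpha(\alpha_i^\vee)$, summed over the positive roots whose support omits $i$. The root tables of \cite{Bourbaki} give the following values. Entries that we do not need are left blank.
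\[
\begin{array}{c|l|l}
&q_i&n_i\\\hline
A_r&r+1&i(r+1-i)\\
B_r&2r-i\ \ (i<r),\quad q_r=2r&i(4r+1-3i)/2\\
C_r&2r+1-i&i(4r+1-3i)/2\\
D_r&2r-1-i\ \ (i\le r-2),\quad q_{r-1}=q_r=2r-2&n_1=2r-2,\ \ n_{r-1}=n_r=\binom r2\\
E_6&12,11,9,7,9,12&16,21,25,29,25,16\\
E_7&17,14,11,8,10,13,18&\\
E_8&23,17,13,9,11,14,19,29&\\
F_4&8,5,7,11&\\
G_2&5,3&
\end{array}
\]

\smallskip\noindent
\textbf{4. The type.}
No pair $(n_i,q_i)$ of $E_6$ occurs in $B_6$ or $C_6$. Suppose that $S$ has type $B_r$ and $S'$ has type $C_r$, with $r\geq3$, and let $i\in I$. If $i=r$, then $i'=1$ and $r(r+1)/2=2r-1$, which is impossible. So $i<r$. Then $i'=i+1$, and $n_i=n_{i+1}$ gives $2r=3i+1$. Therefore $r=3m-1$ and $I=\{2m-1\}$ for some $m\geq2$, and
\[
X=\frac{SO(6m-1)}{U(2m-1)\times SO(2m+1)},\qquad
X'=\frac{Sp(3m-1)}{U(2m)\times Sp(m-1)} .
\]
We show that these spaces have different groups $\pi_{2m+1}$.

The Stiefel manifold $Sp(3m-1)/Sp(m-1)$ is $(4m-2)$-connected. Hence $\pi_{2m+1}(X')=\pi_{2m}(U(2m))=0$.

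The Stiefel manifold $Y=SO(6m-1)/SO(2m+1)$ is $2m$-connected, with $\pi_{2m+1}(Y)=\Z/2\Z$. Consider the exact sequence
\[
\pi_{2m+1}(U(2m-1))\longrightarrow\pi_{2m+1}(Y)\longrightarrow\pi_{2m+1}(X).
\]
By the description of Stiefel--Whitney classes as obstructions \cite[\S12]{MS}, the first map sends a complex vector bundle over $S^{2m+2}$ to its class $w_{2m+2}$. This is $c_{m+1}$ modulo $2$. By Bott's integrality theorem, $c_{m+1}$ of such a bundle is divisible by $m!$, so it is even. Hence the first map is zero and $\pi_{2m+1}(X)\neq0$. This contradiction shows that $S$ and $S'$ have the same type.

\smallskip\noindent
\textbf{5. The position of the nodes.}
Identify the two diagrams. By the table, $i$ and $i'$ lie in the same orbit of the group of diagram automorphisms. We must show that a single automorphism induces $i\mapsto i'$. This is clear if the group is trivial. In type $D_r$ there is only one nontrivial orbit, and the group induces all its permutations.

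In types $A_r$ and $E_6$, let $\tau$ be the involution of the diagram. If $i$ and $k$ are not fixed by $\tau$ and lie in different orbits, then $n_{\{i,k\}}\neq n_{\{i,\tau k\}}$. Indeed, in type $A_r$ with $i<k<(r+1)/2$ the two numbers differ by $i(r+1-2k)$. In type $E_6$ they are $26$ and $29$. So for two such marked nodes, $i'=i$ if and only if $k'=k$. For $k=\tau i$ the same holds by injectivity. Hence $i\mapsto i'$ is the restriction of the identity or of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
An isomorphism of standard models preserves the period group $a\Z$ of $\eta$ and the order $d$ of the torsion of $\pi_1$. It maps leaves of $\ker\eta$ to leaves. The symplectic quotient of a leaf by the kernel of the restriction of $\om$ is $(\OO_\beta,-\KKS)$. So the two coadjoint orbits are symplectomorphic.

Conversely, suppose that $a$ and $d$ agree and that the orbits are symplectomorphic. Then the period groups $\ell\Z$ agree. Over a simply connected base, a principal $\R/\frac\ell d\Z$-bundle with connection is determined by its curvature. So the contact forms, and hence the models, are isomorphic.

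Proposition~\ref{flags} now gives the second assertion. For the first, the three excluded factors are also flag manifolds of larger groups containing the given ones \cite{Oni,Dem}. They are, respectively, $\CC P^{2r-1}$ for $A_{2r-1}$, the spinor variety for $D_{r+1}$, and the five-dimensional quadric for $B_3$. By the uniqueness in (F1), the larger group preserves the same K\"ahler form. Replacing each such factor gives a symplectomorphic orbit with a reduced diagram.
\end{proof}

\section{Arbitrary transitive groups}\label{S7}

Give $\Diff(M)$ the topology of $C^\infty$ convergence of $g$ and $g^{-1}$ on compact sets. Its closed subgroups are Polish groups. We use the theorem of Effros \cite{Effros}: if a Polish group acts continuously and transitively on a Polish space, then the orbit maps are open. So if $\GG\subset\Diff(M)$ is closed and transitive and $x_k\to x$, then $x_k=g_kx$ for some $g_k\to\mathrm{id}$ in $\GG$.

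The next lemma is in the spirit of the smoothness theorems for homogeneous sets in \cite{RSS,Wilk}. We give a direct proof.

\begin{lemma}[Centralizers of transitive groups]\label{central}
Let $\GG\subset\Diff(M)$ be a closed transitive subgroup. Its centralizer $C$ in $\Diff(M)$ is locally compact and acts freely and properly on $M$.
\end{lemma}

\begin{proof}
An element of $C$ that fixes $x$ fixes $\GG x=M$, so the action is free. For the other assertions it suffices to prove the following: if $h_k\in C$, $x_k\to x$ and $h_k(x_k)\to y$, then a subsequence of $(h_k)$ converges in $C$. Write $x_k=g_kx$ with $g_k\to\mathrm{id}$. Then $h_k(x)=g_k^{-1}h_k(x_k)\to y$.

Each $g\in\GG$ induces a diffeomorphism $\hat g$ of the jet manifold $J^r(M,M)$, given by $\hat g(j_z^rh)=j^r_{gz}(ghg^{-1})$. If $g\to\mathrm{id}$, then $\hat g\to\mathrm{id}$ in $C^1$ on compact sets. The maps $s_k=j^rh_k$ satisfy
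\begin{equation}\label{equiv}
s_k\circ g=\hat g\circ s_k .
\end{equation}

Suppose that $s_k(x)$ converges to a point $p$. Work in charts at $x$ and $p$. We claim that the derivatives $T_k=Ds_k(x)$ are bounded. Fix a compact ball $B$ centred at $p$. Choose a neighbourhood $\mathcal V$ of the identity in $\GG$ such that, for $g\in\mathcal V$ and $q\in B$, the points $gx$ and $\hat g(q)$ stay in the charts and
\[
\|Dg(x)^{-1}-I\|\le\tfrac15,\qquad \|D\hat g(q)-I\|\le\tfrac15,\qquad |\hat g(q)-q|\le1 .
\]
By Effros' theorem, $\mathcal Vx$ contains a closed ball of radius $\varepsilon>0$ about $x$. Let $k$ be so large that $s_k(x)\in B$. For $z=gx$ in this ball, with $g\in\mathcal V$, equation \eqref{equiv} gives
\[
|s_k(z)-s_k(x)|\le1,\qquad
Ds_k(z)=D\hat g(s_k(x))\,T_k\,Dg(x)^{-1}.
\]
Hence $\|Ds_k(z)-T_k\|\le\frac12\|T_k\|$. Choose a unit vector $v$ with $|T_kv|=\|T_k\|$. Integrating along the segment from $x$ to $x+\varepsilon v$, we get
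\[
1\geq|s_k(x+\varepsilon v)-s_k(x)|\geq\tfrac\varepsilon2\|T_k\| .
\]
This proves the claim.

So convergence of the $r$-jets at $x$ implies that the $(r+1)$-jets at $x$ have a convergent subsequence. By a diagonal argument, we may assume that all jets of $h_k$ at $x$ converge.

Let $z_k\to z=gx$, and write $z_k=g_kgx$ with $g_k\to\mathrm{id}$. By \eqref{equiv}, $s_k(z_k)\to\hat g(p)$. As this holds for every convergent sequence, $s_k$ converges uniformly on compact sets. This is true for every $r$, so $h_k$ converges in $C^\infty$ on compact sets to a smooth map commuting with $\GG$. The same argument applies to $h_k^{-1}$, which sends $h_k(x)$ to $x$. So the limit is a diffeomorphism, and it lies in $C$.
\end{proof}

Write $d_\eta\alpha=d\alpha-\eta\wedge\alpha$. For transitive Lie groups, the next lemma is due to Vaisman \cite{Vaisman}.

\begin{lemma}[Exactness]\label{exact}
If $\eta\neq0$ and $\Aut(M,\om)$ is transitive, then $\om=d_\eta\lambda$ for some $1$-form $\lambda$.
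\end{lemma}

\begin{proof}
By transitivity, $\eta$ has no zeros. Let $N\subset M$ be open, connected and relatively compact, and fix $x\in N$ and a Riemannian metric on $M$. For an automorphism $g$ close to the identity, short geodesics define a smooth homotopy $h:[0,1]\times N\to M$ from the inclusion to $g|_N$. Put
\[
\tau(s,z)=\int_0^s\eta\bigl(\partial_uh(u,z)\bigr)\,du .
\]
By Effros' theorem, $gx$ can be any point near $x$. So we can choose $g$ with $c=\tau(1,x)\neq0$.

On $[0,1]\times N$ we have $h^*\eta=\eta+d\tau$, where $\eta$ is pulled back from $N$. Since $g^*\eta=\eta$, the function $\tau(1,\cdot)$ is the constant $c$. The form $\kappa=e^{-\tau}h^*\om$ satisfies $d_\eta\kappa=0$. As $\eta(\partial_s)=0$, Cartan's formula gives, on $N$,
\[
(e^{-c}-1)\,\om=e^{-c}g^*\om-\om=d_\eta\int_0^1\iota_{\partial_s}\kappa\,ds .
\]
So $\om$ is $d_\eta$-exact on every such $N$.

The cohomology of $d_\eta$ is the singular cohomology of a real local system of rank one. It is therefore the dual space of the homology of the dual system. Every cycle lies in some $N$, so the class of $\om$ vanishes.
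\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Define the Lee vector field $R$ by $\iota_R\om=\eta$. For every vector field $X$, Cartan's formula reads
\begin{equation}\label{cartan}
\mathcal L_X\om=d_\eta(\iota_X\om)+\eta(X)\,\om .
\end{equation}
Since $\eta(R)=0$, we get $\mathcal L_R\om=0$. In Steps 1--3 we assume that $\eta$ is not exact and that $\GG=\Aut(M,\om)$ is transitive.

\smallskip\noindent
\textbf{1. The closure of the Lee flow.}
The field $R$ is $\GG$-invariant. All its trajectories therefore have the same interval of definition, so $R$ is complete. Let $\mathcal A$ be the closure of its flow in $\Diff(M)$. It is a central subgroup of $\GG$. By Lemma~\ref{central}, it is locally compact and acts freely and properly.

By Weil's lemma \cite[Theorem 9.1]{HR}, a one-parameter subgroup of a locally compact group is either a closed copy of $\R$ or relatively compact. If $\mathcal A$ is compact, averaging gives a smooth $\mathcal A$-invariant Riemannian metric. By the Myers--Steenrod theorem, $\mathcal A$ is then a Lie group acting smoothly, and so it is a torus. In both cases, $p:M\to Q=M/\mathcal A$ is a principal bundle.

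\smallskip\noindent
\textbf{2. An invariant primitive.}
We claim that $\om=d_\eta\lambda$ with $\lambda$ invariant under $\mathcal A$. If $\mathcal A$ is a torus, average the primitive given by Lemma~\ref{exact}.

If $\mathcal A=\R$, write $M=Q\times\R$ with $R=\partial_z$. The forms $\eta$ and $\om-dz\wedge\eta$ are basic. The second is the pullback of $\om|_{\{z=0\}}$. By Lemma~\ref{exact}, it equals $d_\eta\lambda_0$ with $\lambda_0$ basic. Take $\lambda=dz+\lambda_0$.

\smallskip\noindent
\textbf{3. The two types.}
The operator $d_\eta$ is injective on functions. Indeed, a nonzero solution of $df=f\eta$ has no zeros, and would give $\eta=d\log|f|$.

Let $Y$ be a fundamental vector field of $\mathcal A$. It is $\GG$-invariant, so $\eta(Y)$ is constant. If $\eta(Y)=0$, then $\mathcal L_Y\lambda=0$ gives
\[
\iota_Y\om=-d_\eta\bigl(\lambda(Y)\bigr).
\]
The left side is $\GG$-invariant. By injectivity, so is the function $\lambda(Y)$, which is therefore a constant $c$. Then $\iota_Y\om=c\eta$, that is, $Y=cR$. It follows that $\lambda(R)=1$ and $\dim\mathcal A\le2$.

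If $\dim\mathcal A=1$, then $\lambda$ is a connection, and $d\lambda=p^*\sigma$, $\eta=p^*\xi$ with $\sigma$ and $\xi$ closed. The identity $\om^n=n\,\lambda\wedge p^*(\xi\wedge\sigma^{n-1})$ shows that $Q$ is cosymplectic. This is type (D1).

If $\dim\mathcal A=2$, choose a fundamental field $Y$ with $\eta(Y)=1$, and replace $\lambda$ by $-\iota_Y\om$. By \eqref{cartan}, this is again an invariant primitive. It satisfies $\lambda(R)=1$ and $\lambda(Y)=0$. In the basis $(R,Y)$, the pair $(\lambda,\eta)$ is a connection with curvature $(\sigma,0)$. The form $\sigma$ is symplectic, because $\om^n=n\,\lambda\wedge\eta\wedge p^*\sigma^{n-1}$. The flow of $R$ is dense in $\mathcal A=\R^2/\Lambda$, so $\Lambda\cap(\R\times0)=0$. This is type (D2), and (1) is proved.

\smallskip\noindent
\textbf{4. The converse.}
We use Hamiltonian flows, as Boothby \cite{Boothby} did for symplectic and contact manifolds. In both types, $R$ is the fundamental field with $\lambda(R)=1$ and $\eta(R)=0$. For $f\in p^*C_c^\infty(Q)$, define $X_f$ by $\iota_{X_f}\om=-d_\eta f$. Then $\eta(X_f)=(d_\eta f)(R)=0$, so $X_f$ preserves $\om$ by \eqref{cartan}. It is complete, since it is invariant under the structure group and projects to a compactly supported field.

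At each point, the covectors $d_\eta f$ span the annihilator of $R$. So the fields $X_f$ span $\ker\eta$.

Let $Y$ be the horizontal lift of the Reeb field in type (D1), and the second fundamental field in type (D2). It is complete and satisfies $\eta(Y)=1$ and $\iota_Y\om=-\lambda$. By \eqref{cartan}, it preserves $\om$. So all orbits of $\Aut(M,\om)$ are open, which proves (2).

\smallskip\noindent
\textbf{5. The compact case.}
In type (D2), the periods of the curvature lie in $\Lambda\cap(\R\times0)=0$. So $\sigma$ is an exact symplectic form, and $Q$ is not compact.

Let $M$ be compact with $\eta\ne0$. If $\Aut(M,\om)$ is transitive, then $\eta$ has no zeros and is not exact. By (1), $M$ is of type (D1), and the fibre must be a circle. Conversely, the Reeb field of a compact base is complete, so (2) applies.
\end{proof}

\section{Examples}\label{S8}

\subsection{The four-dimensional case}

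A four-dimensional standard model has $S=SU(2)$, and its underlying manifold is $L(d,1)\times\R/a\Z$. The covector $\beta$ is unique up to conjugation and a positive factor, and this factor only rescales $\om$. The numbers $d$ and $a$ are conformal invariants. By Theorem~\ref{T3}, the pairs $(d,a)$ therefore classify, up to conformal diffeomorphism, the compact conformally homogeneous LCS four-manifolds with nonexact Lee form.

We determine which of them carry an essential transitive action. In a complex simple Lie algebra with dual Coxeter number $h^\vee$, a nonzero nilpotent orbit has complex dimension at least $2h^\vee-2$. So $\dim\OO=4$ forces $\lf$ to be $\mathfrak{sl}(2,\CC)$ or a real form of $A_2$ or $B_2$. For $\mathfrak{so}(4,1)$ the orbit has dimension six. The remaining cases are as follows.
\[
\begin{array}{c|c|c}
\lf&\OO&\Pi\\\hline
\mathfrak{su}(2,1)&S^3\times\R_{>0}&0\\
\mathfrak{sl}(2,\CC)&(\CC^2\setminus0)/\pm1&\Z/2\Z\\
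\mathfrak{sp}(4,\R)&(\R^4\setminus0)/\pm1&\Z/2\Z\\
\mathfrak{sl}(3,\R)&T^*\R P^2\setminus0&\Z/4\Z
\end{array}
\]
For $M_\Gamma$, the number $d$ is the order of $\Gamma\cap\Pi$, and $a\Z$ is the projection of $\Gamma$ to $\R$. By Theorem~\ref{T2}, the model $L(d,1)\times\R/a\Z$ admits an essential transitive action of a Lie group if and only if $d\in\{1,2,4\}$.

\subsection{Transitive groups that are not Lie groups}

Let $Q=\R^3/\Z^3$, with $\sigma=dx\wedge dy$ and $\xi=dt+\sqrt2\,dx$. The circle bundle of type (D1) with $\ell=1$ is the Kodaira--Thurston manifold. By Theorem~\ref{T5}, its automorphism group is transitive. However, it has $b_1=3$ and carries symplectic forms, and the leaves of $\ker\eta$ are dense. By Theorem~\ref{T3}, no Lie group acts on it transitively and conformally.

\subsection{Noncompact examples}

Type (D2) occurs on $\R^{2n-2}\times\R^2/\Lambda$. Take $\lambda=dz+\sum x_i\,dy_i$ and $\eta=dt$, where $(z,t)$ are the coordinates on $\R^2$.

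The completeness assumption in Theorem~\ref{T5}(2) cannot be omitted. Remove one orbit of $R$ from a standard model. The result is still of type (D1). Exactly one leaf of $\ker\eta$ is noncompact, so the automorphism group is not transitive.

Finally, Theorem~\ref{T3}(2) has no conformal analogue. On any noncompact conformally homogeneous LCS manifold, a conformal change makes the volume finite.

\end{document}
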